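\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainresult}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\foU}{\mathfrak{U}}
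\newcommand{\foX}{\mathfrak{X}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Smoothings and liftings of Enriques surfaces]
{Smoothings and liftings of arbitrary normal crossing
Enriques surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that every nonsmooth normal crossing Enriques surface in characteristic
two lifts to characteristic zero, and give a necessary and sufficient condition
for smoothability. For both problems I determine the complete discrete valuation
rings that can serve as base. Neither d-semistability nor projectivity is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

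Which Enriques surfaces with normal crossings are limits of smooth surfaces, and
which of them come from characteristic zero? Schr\"oer \cite{Schroeer} classified
such surfaces in characteristic two, and proved that the d-semistable ones are
smoothable and lift to characteristic zero. Here d-semistability means that the
sheaf $\shT^1$ of local first-order deformations, which is invertible on the
singular locus, is trivial.

His theorem says nothing about the remaining surfaces. Moreover, for supersingular
surfaces the proof passes through a generization in a Hilbert scheme, which
controls neither the base ring nor the singularities of the total space. This
paper settles both points. A \emph{smoothing} of $X$ over a discrete valuation ring
is a proper flat algebraic space with closed fiber $X$ and smooth generic fiber.

\begin{mainresult}
Let $X$ be a nonsmooth normal crossing Enriques surface over an algebraically
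closed field $k$ of characteristic two. Let $V$ be a complete discrete valuation
ring with residue field $k$, of equal or mixed characteristic. If $X$ is
supersingular and $2$ is a uniformizer of $V$, then $X$ does not lift to
$V/\maxid_V^2$. In all other cases the following holds.
\begin{enumerate}
\item[(i)] $X$ is the closed fiber of a proper flat $V$-scheme.
\item[(ii)] $X$ has a smoothing over $V$ if and only if it admits a weighting.
\item[(iii)] $X$ has a smoothing over $V$ with regular total space if and only if
it is d-semistable.
\end{enumerate}
\end{mainresult}

A \emph{weighting} assigns to each double curve a positive integer and a nonzero
section of $\shT^1$, possibly with poles at the triple points, subject to explicit
conditions at these points (Definition \ref{weighting}). If there are no triple
points, which is the case for all classical and supersingular surfaces, the
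criterion just says that $\shT^1$ has a nonzero section on each double curve. With
triple points, $X$ can be smoothable although $\shT^1$ has negative degree on a
double curve. The criterion does not involve $V$, so smoothability in
characteristic two is equivalent to smoothability in mixed characteristic.

The smoothings are projective schemes if $X$ is projective, in particular if there
are no triple points. For nonprojective $X$, I do not claim that they are schemes.
I also determine all complete local rings to which $X$ lifts, and the hull of the
log deformation functor. In the supersingular case, where \cite{Schroeer} shows
that this functor is obstructed, the hull is
$W(k)[[a,b,T,x_1,\ldots,x_{10}]]/(ab-2)$.

Smooth Enriques surfaces lift to characteristic zero by work of Liedtke
\cite{Liedtke} and of Ekedahl, Hyland and Shepherd-Barron \cite{EHS}. The equation
$ab=2$ occurs in both papers, and I follow their way of extracting it from the
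Picard scheme. Assertion (i) is false for smooth surfaces, because the exceptional
classical ones do not lift to the Witt vectors \cite{Schroeer 2021}. In odd
characteristic, liftings of log Enriques surfaces were studied by Nakkajima
\cite{Nakkajima}.

That smoothings produce sections of $\shT^1$ is the idea behind the nonsmoothable
examples of Persson and Pinkham \cite{PP}. In the other direction, Friedman
\cite{Friedman} smoothed d-semistable K3 surfaces, using locally trivial
deformations to remove obstructions. Tziolas \cite{Tziolas} and, over the complex
numbers, Felten, Filip and Ruddat \cite{FFR} gave sufficient conditions in which
$\shT^1$ is globally generated. I combine Friedman's mechanism with the gluing of
prescribed local models, as in \cite{FFR}.

Triple points cause most of the work. Weightings arise from a calculation of
critical values. The obstruction to gluing the corresponding local models is a
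2-divisibility in the Picard group of the normalization, which we exclude by
Riemann--Roch. Finally, a signature calculation shows that the resulting formal
smoothing is algebraic. The minus-one theorem used in \cite{Schroeer} is not needed.

\section{Normal crossing Enriques surfaces and their Picard schemes}

Throughout, $k$ is algebraically closed of characteristic two, $W=W(k)$, and $V$
is a complete discrete valuation ring with residue field $k$ and uniformizer
$\pi$. We fix a nonsmooth \emph{normal crossing Enriques surface} $X$. This is a
connected proper $k$-scheme, \'etale locally a union of coordinate planes in
$\AA^3$, with $\omega_X$ numerically trivial and $\chi(\O_X)=1$.

Let $\nu:S\ra X$ be the normalization, with components $S_1,\ldots,S_n$. Let
$D\subset X$ be the singular locus and $C=\nu^{-1}(D)$, so that
$\nu^*\omega_X=\omega_S(C)$. The irreducible components $D_e\subset D$ are the
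\emph{double curves}. Put $\shT^1=\mathcal{E}xt^1(\Omega^1_X,\O_X)$.

We need the following facts from \cite{Schroeer}, Sections 1--4. One has
$h^1(\O_X)=h^2(\O_X)\leq1$, and $\omega_X$ generates $\Pic^\tau(X)$. The group
scheme $\Pic^\tau_X$ is $\ZZ/2\ZZ$, $\mu_2$ or $\alpha_2$, and $X$ is accordingly
called \emph{classical}, \emph{ordinary} or \emph{supersingular}. There are two
types.

\emph{Type II: no triple points.} Then $X$ is projective, and the $S_i$ form a
chain glued along elliptic curves. The surface $S_1$ is rational with $C\cap S_1$
connected. The other $S_i$ are ruled over elliptic curves $B_i$. In the
\emph{nonsimple} case, $C\cap S_i$ consists of two disjoint sections for all
$i\geq2$, the last curve in the chain is glued to itself, and $X$ is ordinary. In
the \emph{simple} case, $C\cap S_i$ consists of two disjoint sections for $1<i<n$,
whereas $E=C\cap S_n$ is connected and the ruling induces an isogeny
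$\psi:E\ra B_n$ of degree two. Then $\Pic^\tau_X$ is the kernel of
$\psi^*:\Pic^0_{B_n}\ra\Pic^0_E$.

In type II we have $\deg\shT^1=C^2=K_S^2$. If this number is zero, then $S$
contains a $(-1)$-curve, for otherwise $K_S^2\geq8$. Each $(-1)$-curve meets $C$
transversally in one point.

\emph{Type III: there are triple points.} Then $X$ is ordinary, each $S_i$ is
rational, and $C\cap S_i$ is an anticanonical cycle of rational curves. The map
$\Pic^0(D)\ra\Pic^0(C)$ is surjective. The dual complex is $\RR\PP^2$, so there
are $2n-2$ triple points. The normalization $\tilde D_e$ is a projective line with
two points over triple points, and two components $C'_e,C''_e\subset C$ lie over
$D_e$. If $n'_e,n''_e$ are the degrees of the normal bundles of their
normalizations, then
\begin{equation}\label{degree}
d_e:=\deg(\shT^1|_{D_e})=n'_e+n''_e+2.
\end{equation}

The next lemma is known for smooth Enriques surfaces; compare \cite{EHS} and
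\cite{Liedtke}.

\begin{lemma}\label{Picard}
Let $\foX$ be a formal deformation of $X$ over a complete local noetherian ring
$A$ with residue field $k$.
\begin{enumerate}
\item[(i)] $\Pic^\tau_{\foX/A}$ is a finite flat group scheme of order two.
\item[(ii)] The square of each invertible $\O_X$-module extends to $\foX$. More
generally, if $\shG$ is a $\GG_m$-gerbe on $\foX$, the square of each
trivialization of $\shG|_X$ extends to a trivialization of $\shG^{\otimes2}$.
\item[(iii)] If $X$ is projective, then $\foX$ comes from a projective flat
$A$-scheme.
\end{enumerate}
\end{lemma}

\proof
The extensions of an invertible sheaf $\shL$ over Artin $A$-algebras form a
prorepresentable functor with tangent space $H^1(\O_X)$ and obstruction space
$H^2(\O_X)$. If these groups vanish, it is represented by $A$. Otherwise it is
represented by some $A'=A[[u]]/(f)$. Then $A'\otimes k$ is the local ring of
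$\Pic_X$ at $\shL$, which has length two. By Weierstrass preparation, $A'$ is free
of rank two over $A$. This gives (i). The norm from $\foX\otimes A'$ to $\foX$ of
the universal extension extends $\shL^{\otimes2}$. Trivializations of a gerbe
differ by invertible sheaves, have the same tangent and obstruction spaces, and
admit norms, so the argument applies to them as well. Assertion (iii) follows from
(ii) and Grothendieck's Existence Theorem.
\qed

\medskip
By Tate and Oort \cite{Tate; Oort}, a flat group scheme of order two over $A$ is
of the form $G_{a,b}=\Spec A[u]/(u^2-au)$, with group law $u+u'-buu'$ and $ab=2$.
Its Cartier dual is $G_{b,a}$, and its closed fiber is $\alpha_2$ if and only if
$a,b\in\maxid_A$. Put
$$
\Lambda=\begin{cases}
W[[a,b]]/(ab-2)&\text{if $X$ is supersingular,}\\
W&\text{otherwise.}
\end{cases}
$$
The groups $\ZZ/2\ZZ$ and $\mu_2$ lift uniquely. Hence, in all cases, the liftings
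of $\Pic^\tau_X$ to $A$ are those induced by local homomorphisms $\Lambda\ra A$.

\section{Leading terms and weightings}\label{leading terms}

By \emph{coordinates} at a point of $D$ I mean an \'etale local identification of
$X$ with $xy=0$ or $xyz=0$. I also write $x_1,x_2,x_3$ for $x,y,z$. Coordinates
determine a generator $\tau$ of $\shT^1$, namely the class of $xy=\epsilon$ or
$xyz=\epsilon$.

Let $\foX$ be a formal deformation of $X$ over $V$. Near a point of $D_e$ that is
not a triple point, it has the form $xy=\Delta$, where $\Delta$ is a function on
the formal $z$-axis divisible by $\pi$. If $\Delta\neq0$, write
$\Delta=\pi^{\ell_e}\Delta_0$ with nonzero reduction $\bar\Delta_0$, and put
$s_e=\bar\Delta_0\tau$. We call $(\ell_e,s_e)$ the \emph{leading term} along $D_e$.
It is independent of all choices: $\ell_e$ is the largest integer such that $\foX$
is locally trivial modulo $\pi^{\ell_e}$, and $s_e$ is the difference between
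$\foX$ and a locally trivial extension modulo $\pi^{\ell_e+1}$. Locally trivial
extensions are locally unique, because automorphisms of $xy=0$ lift. So $s_e$ is a
section of $\shT^1$ on the complement of the triple points in $D_e$.

\begin{definition}\label{weighting}
Suppose given, for each double curve $D_e$, an integer $\ell_e>0$ and a nonzero
rational section $s_e$ of $\shT^1|_{D_e}$ that is regular outside the triple
points. At a triple point, let $\ell_i$ be the integer belonging to the $x_i$-axis,
and write the section on this axis as $(c_ix_i^{m_i}+\text{higher terms})\tau$ with
$c_i\neq0$. Put $m=(m_1,m_2,m_3)$. We call $(\ell,s)$ a \emph{weighting} if at each
triple point the axes can be numbered so that one of the following holds:
$$
\begin{array}{lllll}
\text{(a)}& m=(0,0,0), && \ell_1=\ell_2=\ell_3, & c_1=c_2=c_3;\\
\text{(b)}& m=(1,r,-r), & r\geq0, & \ell_3-\ell_2=r\ell_1, & c_3=c_1^rc_2;\\
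\text{(c)}& m=(1,r+1,-r), & r\geq0, & r\ell_1<\ell_3-\ell_2<(r+1)\ell_1;\\
\text{(d)}& m=(2,r,-r), & r\geq2, & r\ell_1<\ell_3-\ell_2.
\end{array}
$$
In (b) and (c) we also require $\ell_1<\ell_3$, which is automatic for $r\geq1$.
\end{definition}

The conditions do not depend on the coordinates, and remain valid if all $\ell_e$
are multiplied by the same positive integer.

To see where they come from, consider the completion of $\foX$ at a triple point.
Since $\shT^1$ is $k[[x,y,z]]/(xy,yz,zx)$ there, it can be written as
\begin{equation}\label{normal form}
xyz=t+f(x)+g(y)+h(z).
\end{equation}
Here $t\in\pi V$, and $f=\sum f_ix^i$, $g=\sum g_jy^j$ and $h$ have coefficients in
$\pi V$ and no constant terms. For any series, let $\val$ denote the least
valuation of a coefficient. Invert $z$ and complete $\pi$-adically. Successive
approximation gives a unique solution $x_0,y_0\equiv0$ modulo $\pi$ of
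$$
zy_0=f'(x_0),\qquad zx_0=g'(y_0).
$$
It also gives coordinates $x',y'$, congruent to $x,y$ modulo $\pi$, in which
(\ref{normal form}) reads $x'y'z=\Delta_3$, where
$$
\Delta_3=t+h(z)+K_3,\qquad K_3=f(x_0)+g(y_0)-x_0y_0z.
$$
So the leading term along the $z$-axis is that of $\Delta_3$. The critical value
$K_3$ involves only negative powers of $z$. We define $\Delta_i$ and $K_i$ for the
other axes in the same way.

\begin{lemma}\label{critical value}
Suppose $\val f_1\leq\val g_1$, and put $\mu=\val g(f_1/z)$. Then
$K_3\equiv g(f_1/z)$ modulo $\pi^{\mu+1}$, with $K_3=0$ if $\mu=\infty$. In
particular, $\val K_3\geq\val f+\val g$.
\end{lemma}

\proof
If $f_1=0$ or $g=0$, then $x_0=0$ and $K_3=0$. Otherwise put $\alpha=\val f_1$. The
iteration shows that $x_0$ and $y_0$ are divisible by $\pi^\alpha$. Hence
$y_0\equiv f_1/z$ modulo $\pi^{\alpha+1}$. Since $\mu=\min_j(\val g_j+j\alpha)$, we
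get $g(y_0)\equiv g(f_1/z)$ modulo $\pi^{\mu+1}$, and $\val x_0\geq\mu-\alpha$.
Finally, $K_3-g(y_0)=f(x_0)-x_0f'(x_0)$ is divisible by $\pi x_0^2$, whose
valuation is at least $1+\alpha+(\mu-\alpha)$.
\qed

\begin{proposition}\label{necessary}
If $X$ has a smoothing over $V$, then it admits a weighting.
\end{proposition}

\proof
We have $\Delta\neq0$ along each double curve, for otherwise the generic fiber
would be singular. Let $(\ell,s)$ be the leading terms. In type II this is a
weighting, so assume that $X$ is of type III.

We keep $\ell$ and change $s$ as follows. Suppose we lower the order of $s_e$ at
one or both of the two special points of $\tilde D_e$. The sum of the two orders
is then less than $d_e$, so there is a section with the new orders and with
arbitrary nonzero leading coefficients at both points. Consequently, we may treat
each triple point separately, lower any $m_i$, and choose $c_i$ freely whenever
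$m_i$ has been lowered.

Number the axes so that $\ell_3$ is largest. The three summands of $\Delta_i$
involve disjoint sets of exponents. Hence $\val t\geq\ell_3$, $\val f\geq\ell_1$,
$\val g\geq\ell_2$, $\val h\geq\ell_3$ and $\val K_3\geq\ell_3$. By Lemma
\ref{critical value} and symmetry, $K_1$ and $K_2$ do not contribute to the leading
terms, and $K_3$ can only do so if $\ell_3\geq\ell_1+\ell_2$.

If $\ell_1=\ell_2=\ell_3$, then either $\val t=\ell_3$ and (a) holds, or all $m_i$
are positive and we lower them to (a). If $\ell_1<\ell_2=\ell_3$, possibly after
interchanging the first two axes, we reach (b) with $r=0$ in the same way.

Now suppose $\ell_1,\ell_2<\ell_3$. Then $s_1,s_2$ are the leading terms of $f,g$,
and $m_1,m_2\geq1$. We may assume $\alpha=\val f_1\leq\val g_1$. Put
$q=(\ell_3-\ell_2)/\ell_1$. The lemma gives
\begin{equation}\label{upper bound}
\ell_3\leq\val K_3\leq\ell_2+m_2\alpha.
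\end{equation}
If $m_3=-j<0$, it also gives $\ell_3=\val g_j+j\alpha\geq\ell_2+j\alpha$, whence
$j\leq q$ and $j\leq m_2$. So in any case $m_3\geq-\min(q,m_2)$.

If $q\leq m_2$ and $q$ is not an integer, we lower to (c) with
$r=\lfloor q\rfloor$. If $q=r\leq m_2$ is an integer, the lemma shows that the
coefficient of $z^{-r}$ in $s_3$ is the $r$-th power of the coefficient of $x$ in
$s_1$ times the coefficient of $y^r$ in $s_2$. Either all three are nonzero and (b)
holds, or the first and at least one other vanish, and we can lower to (b).

Finally, suppose $q>m_2$. Then $\alpha>\ell_1$ by (\ref{upper bound}), so
$m_1\geq2$. If $m_2\geq2$, we lower to (d) with $r=m_2$. If $m_2=1$, then
$\alpha\leq\val g_1=\ell_2$, so $\ell_1+\ell_2<\ell_3\leq2\ell_2$. We lower to
$(2,1,-1)$, which is (c) with $r=1$ after interchanging the first two axes.
\qed

\begin{remark}\label{finite}
If $\shT^1$ has a global section that is nonzero on each double curve, the same
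lowering yields a weighting with all $\ell_e=1$. In general, the existence of a
weighting is a finite problem. Indeed, a pole of order $r$ forces a zero of order
at least $r$ on a double curve with smaller $\ell_e$. Iterating, we get
$r\leq\sum_e\max(d_e,0)$. So there are finitely many possibilities for the orders,
and each leads to linear conditions on the $\ell_e$ and monomial conditions on the
leading coefficients.
\end{remark}

From now on, the zeros of $s_e$ outside the triple points are assumed to be
\emph{simple}. This is no restriction. On an elliptic curve, each effective divisor
is linearly equivalent to a reduced one. On $\PP^1$, the two leading coefficients
prescribe only the product of the remaining zeros.

\section{Vector fields and obstructions}

The sheaf $\Theta_X$ of derivations acts on $\shT^1$. A derivation $\theta$
satisfies $\theta(x_i)=h_ix_i$ for the two or three coordinates occurring in the
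equation of $X$. For a rational section $s=u\tau$ we put
$$
\rho(\theta)=\theta(s)/s=\theta(u)/u+\textstyle\sum h_i.
$$
This is a rational function on the double curves, and is $\O_X$-linear in $\theta$.

First, let $X$ be of type II. Let $I$ be a set of double curves on which $\shT^1$
is trivial, and choose trivializations $s_e$. Write $\Theta_I$ for the kernel of
the surjection $\rho:\Theta_X\ra\bigoplus_{e\in I}\O_{D_e}$.

\begin{proposition}\label{obstructions II}
We have $h^2(\Theta_I)\leq1$, and $h^2(\Theta_I)=0$ unless $X$ is supersingular.
\end{proposition}

\proof
By duality, we have to bound the space of homomorphisms $\Theta_I\ra\omega_X$. The
sheaf $\Theta_I$ contains $\nu_*(\Theta_S(-\log C)(-C))$. By duality for $\nu$, such
a homomorphism is therefore the contraction with a form
$$
\eta\in H^0(S,\Omega^1_S(\log C)\otimes\nu^*\omega_X).
$$
The residue of $\eta$ is a section of $\nu^*\omega_X|_C\simeq\O_C$. Contracting with
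$x\partial_x-y\partial_y$, we see that the residues on the two sides of a double
curve agree. If the curve is not in $I$, contraction with $x\partial_x$ shows that
they vanish. If all double curves are in $I$, then $S$ contains a $(-1)$-curve, and
the residue theorem on this curve shows that one residue vanishes. So in both cases
some residue is zero. By the residue theorem on the fibers of the rulings, this
propagates along the chain. Hence $\eta$ is regular. Contraction with $\partial_z$
now shows that its two pullbacks to each double curve agree.

On the rational surface $S_1$ we have $\eta=0$. On the other $S_i$, the form comes
from $B_i$, so it vanishes if its pullback to a section does. Thus $\eta=0$, except
possibly on $S_n$ in the simple case. There it comes from a section of
$\Omega^1_{B_n}\otimes\shL$ whose pullback under $\psi$ vanishes, where
$\shL\in\Pic^0(B_n)$ induces $\nu^*\omega_X$. Such sections form a space of
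dimension at most one. This space is zero if $X$ is classical, because
$\shL\not\simeq\O$, and if $X$ is ordinary, because $\psi$ is \'etale.
\qed

\medskip
For the rest of this section, $X$ is of type III. We need the following inequality.

\begin{lemma}\label{parity}
Let $J$ be a nonempty set of double curves, and let $j_P$ be the number of axes at
the triple point $P$ that belong to $J$. Suppose that $j_P\neq1$ for all $P$, and
that $B=\sum_{e\in J}(C'_e+C''_e)$ is divisible by two in $\Pic(S)$. Then
$$
\sum_{e\in J}d_e\geq8+\#\{P\mid j_P=3\}.
$$
\end{lemma}

\proof
First, $B$ is nonzero on each $S_i$. Suppose it vanishes on $S_i$. Then $j_P=0$ at
all triple points on $S_i$, so the cycle on each adjacent component has two
consecutive members outside $B$. A member outside $B$ has even intersection number
with $B$, so either both or none of its neighbors lie in $B$. Hence $B$ vanishes on
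the adjacent components, and by connectedness everywhere, contradiction.

Write $B\sim2M$ and $d_J=\sum_{e\in J}d_e$. On each component, $-2M$ and
$2(K_S+M)\sim B-2C$ are negatives of nonzero effective divisors. So $\O_S(-M)$ has
neither $H^0$ nor $H^2$, and $\chi(\O_S(-M))\leq0$. The curve $B$ has $\sum j_P$
components and $\sum\binom{j_P}{2}$ nodes. From (\ref{degree}) and adjunction we get
$$
B^2=d_J+\sum(j_P^2-2j_P),\qquad -K_S\cdot B=d_J+\sum j_P.
$$
Since there are $2n-2$ triple points, Riemann--Roch gives
$$
0\geq8\chi(\O_S(-M))=8n+B^2+2K_S\cdot B=8-d_J+\sum(j_P-2)^2,
$$
and the assertion follows.
\qed

\medskip
Suppose that $X$ carries a weighting. Let $\Theta_s$ be the kernel and $\shQ$ the
image of $\rho$. Then $\shQ$ contains the sheaf $\shQ_0$ of functions on $\tilde D$
that vanish over the triple points; for example, $\rho(xy\partial_x)$ is $y$ on the
$y$-axis and zero on the other axes. At a triple point $P$ of type (d), let $q_P$
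be the function that is $1$ on the first axis and $0$ on the other two. Let
$\shQ'\supset\shQ$ be the coherent sheaf obtained by adjoining $q_P$ at each such
point.

\begin{proposition}\label{obstructions III}
For every $X$ of type III we have $H^2(\Theta_X)=0$. For every weighting, the map
$\rho:H^1(\Theta_X)\ra H^1(\shQ')$ is surjective.
\end{proposition}

\proof
Choose the generator of $\omega_S(C)$ with residue $1$ at all nodes of $C$; there
are no signs in characteristic two. Contraction with it identifies $\Theta_S(-C)$
with $\Omega^1_S$. We obtain an inclusion $\nu_*\Omega^1_S\subset\Theta_X$ with
cokernel supported on $D$. As $H^2(\Omega^1_S)=0$, the first assertion follows.

Let $\zeta_e$ be the form on $\tilde D_e$ with simple poles of residue $1$ at the
two special points. The dual of $H^1(\shQ_0)$ consists of the forms
$\zeta=\sum a_e\zeta_e$ with $a_e\in k$. The group $H^1(\shQ')$ is a quotient of
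$H^1(\shQ_0)$. Its dual consists of those $\zeta$ for which the residues of $q\zeta$
over $P$ sum to zero, for all $P\in D$ and $q\in\shQ'_P$. Suppose such a $\zeta$
annihilates the image of $H^1(\Theta_X)$. I claim:
\begin{enumerate}
\item $a_e=0$ if $s_e$ has a zero outside the triple points.
\item At each triple point, $m_ia_i=a_1+a_2+a_3$ for $i=1,2,3$. In type (d) we also
have $a_1=0$.
\item $\sum a_e(C'_e+C''_e)=0$ in $\Pic(S)\otimes k$.
\end{enumerate}
For (1), take $q=\rho(\partial_z)$, which has a simple pole at the zero. For (2),
take $q=\rho(x_i\partial_i)$ and $q=q_P$. For (3), note that $\rho$ maps
$\nu_*\Omega^1_S$ to $\shQ_0$, and that $\rho(\eta)\zeta_e$ is the sum of the
pullbacks of $\eta$ to $C'_e$ and $C''_e$. Indeed, $xy\partial_x$ corresponds to
$dy$ under $dx\wedge dy/xy$, and $\rho(xy\partial_x)\,dy/y=dy$ on the $y$-axis.
Hence the value of $\zeta$ on the Hodge class of $L\in\Pic(S)$ is
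$\sum a_e\,L\cdot(C'_e+C''_e)$. Since $\Pic(S)$ is unimodular, (3) follows.

These equations are defined over $\FF_2$, so it suffices to exclude a nonzero
solution with $a_e\in\FF_2$. Put $J=\{e\mid a_e=1\}$. Equations (2) have the
following nonzero solutions. In type (a), exactly two $a_i$ equal $1$. In type (b),
the only one is $(r,1,1)$. In type (c) there is none, and in type (d) at most
$(0,1,1)$. In all cases $j_P\neq1$, and the sum of the $m_i$ over the axes in $J$ is
$1$ if $j_P=3$ and $0$ otherwise. By (1), for $e\in J$ the degree $d_e$ is the sum
of the orders of $s_e$ at the two special points. So
$\sum_{e\in J}d_e=\#\{P\mid j_P=3\}$, which contradicts Lemma \ref{parity}.
\qed

\medskip
If $s$ is a trivialization of $\shT^1$, all triple points are of type (a). Then
$\shQ'=\shQ$, and the proposition gives $H^2(\Theta_s)=0$.

\section{Supersingularity and versal deformations}

We now treat locally trivial and logarithmic deformations at the same time. Label
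each connected component of $D$ as \emph{fixed}, \emph{logarithmic} or \emph{free}.
The first label is always allowed. The second is allowed if $\shT^1$ is trivial on
the component. The third is allowed if $X$ is of type II and $\shT^1$ has positive
degree on the component.

The complement $X^\circ$ of the fixed and free components is d-semistable. Choose a
log structure of semistable type on it (\cite{Kato}, Thm.\ 11.7). Endow Artin local
$W[[T]]$-algebras with the log structure given by $1\mapsto T$. Let $\Phi$ be the
functor of isomorphism classes of flat deformations of $X$ that are locally trivial
along the fixed components, together with the structure of a log smooth deformation
over $X^\circ$. Along logarithmic components, such deformations look like $xy=T$ or
$xyz=T$. Schlessinger's conditions hold as for ordinary and for log deformations
(\cite{Kato}, Sect.\ 8), so $\Phi$ has a hull $R$.

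\begin{theorem}\label{hull}
The hull $R$ is a power series ring over $\Lambda[[T]]$, in such a way that the map
$\Lambda\ra R$ induces $\Pic^\tau$ of the versal family. The tangent space of $R$
relative to $\Lambda[[T]]$ surjects onto $H^0(D_{\mathrm{free}},\shT^1)$.
\end{theorem}

In the supersingular case we need two first-order deformations. As in
\cite{Schroeer}, Section 6, they come from deforming a supersingular elliptic curve.

\begin{lemma}\label{two directions}
Suppose $X$ is supersingular, and let $I$ be the set of logarithmic double curves.
Then $H^1(\Theta_I)$ contains two classes whose deformations over $k[\epsilon]$ have
$\Pic^\tau=G_{a,b}$ with $a\neq0=b$ and with $a=0\neq b$, respectively.
\end{lemma}

\proof
The surface is simple of type II, and $\psi:E\ra B_n$ is an isogeny of degree two
between supersingular curves. Up to isomorphism it is both the Frobenius of $E$ and
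the Verschiebung of $B_n$. So we may deform it to the Frobenius of a nontrivial
first-order deformation of $E$, or to the Verschiebung of a nontrivial first-order
deformation of $B_n$. The Hasse invariant has a simple zero (\cite{Katz; Mazur},
Thm.\ 12.4.3). Hence the kernels of the dual isogenies are $G_{a,b}$ with
$a\neq0=b$ and with $a=0\neq b$, respectively. Let $\psi':\shE\ra\shB$ be either of
these deformations. We extend it to a deformation of $X$.

Identify all components of $C$ with $E$, using the rulings and the gluing. The
surface $S$ arises from a minimal model $\bar S$ by successively blowing up points
of $C$. We have $\bar S_n=\PP(\psi_*\shM_n)$, and
$\bar S_i=\PP(\shM_i\oplus\shM'_i)$ for $1<i<n$, with certain invertible sheaves on
$E$. The surface $\bar S_1$ is either a plane containing $E$ as a cubic, or
$\PP(\varphi_*\shM_1)$ for a double covering $\varphi:E\ra\PP^1$. Points of $E$,
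invertible sheaves on $E$, and sections of those of positive degree all extend to
$\shE$. So $(S,C)$ extends over $k[\epsilon]$, with each component of $C$ extending
to $\shE$ and $\psi$ extending to $\psi'$. Gluing gives a locally trivial
deformation $X'$. The kernel of $\psi'^*$ embeds into $\Pic^\tau_{X'}$, by gluing
with the trivial sheaf on the other components. Both are flat of order two, so they
coincide.

The class of $X'$ comes from $H^1(\Theta_I)$ if the sheaf $\shT^1$ of $X'$ is trivial
along the curves in $I$. On each such curve this sheaf is the product of the two
normal bundles, and has a class in $H^1(\O_E)\simeq k$. Changing the extension of
$\shM_i$, $1<i<n$, changes the classes on both double curves of $S_i$ by the same
arbitrary scalar. Working from both ends of the chain, we can thus kill all classes
except the one on a chosen double curve. If some double curve is not in $I$, we are
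done. Otherwise $S\neq\bar S$. We then choose a double curve carrying a center of
blowing-up, and kill the last class by moving this center.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{hull}.}
Let $\Theta'$ be the sheaf of infinitesimal automorphisms. In type II it is
$\Theta_I$. In type III the curve $D$ is connected, and $\Theta'$ is $\Theta_X$ or
$\Theta_s$ for a trivialization $s$. Liftings along small extensions exist locally.
They are locally unique outside $D_{\mathrm{free}}$. On $D_{\mathrm{free}}$ their
local isomorphism classes form a torsor under $\shT^1$, and
$H^1(D_{\mathrm{free}},\shT^1)=0$. So the tangent space $t_\Phi$ and an obstruction
space $O$ sit in an exact sequence
$$
0\lra H^1(\Theta')\lra t_\Phi\lra H^0(D_{\mathrm{free}},\shT^1)
\lra H^2(\Theta')\lra O\lra0.
$$
If $X$ is not supersingular, then $H^2(\Theta')=0$ by Propositions
\ref{obstructions II} and \ref{obstructions III}, and we are done.

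Suppose $X$ is supersingular. Then $\dim O\leq1$, so
$R=W[[T,x_1,\ldots,x_N]]/(F)$ with $N=\dim t_\Phi$. By Lemma \ref{Picard}, the
versal family has $\Pic^\tau=G_{a,b}$ with $a,b\in\maxid_R$ and $ab=2$. By Lemma
\ref{two directions}, the differentials of $a$ and $b$ are linearly independent on
$H^1(\Theta')$. So we may assume that $x_1,x_2$ map to $a,b$. Then $F$ divides
$x_1x_2-2$. The latter does not lie in the square of the maximal ideal, hence
$(F)=(x_1x_2-2)$. In particular $O\neq0$, so $t_\Phi$ surjects onto
$H^0(D_{\mathrm{free}},\shT^1)$. Correcting by elements of $H^1(\Theta')$, we see
that the subspace $da=db=0$ surjects as well.
\qed

\section{Using weightings to construct formal smoothings}\label{formal}

In this section and the next, $X$ is of type III and carries a weighting. After
multiplying the $\ell_e$ by a common factor, we may assume that $r$ divides
$\ell_3-\ell_2$ at each point of type (d).

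At each triple point there are coordinates in which the sections are exactly
$c_ix_i^{m_i}\tau$. To obtain them, multiply $x_{i+1}$ by a suitable unit that
equals $1$ on the two axes other than the $i$-th; indices are taken modulo three.
We define a \emph{local model} in $\AA^3_V$ as follows:
$$
\begin{array}{lll}
\text{(a)}& xyz=t, & \val t=\ell_1;\\
\text{(b)}& xyz=f_1x+g_ry^r, & \val(f_1,g_r)=(\ell_1,\ell_2);\\
\text{(c)}& xyz=f_1x+g_ry^r+g_{r+1}y^{r+1}, &
\val(f_1,g_r,g_{r+1})=(\ell_1,\ell_3-r\ell_1,\ell_2);\\
\text{(d)}& xyz=f_1x+f_2x^2+g_ry^r, &
\val(f_1,f_2,g_r)=((\ell_3-\ell_2)/r,\ell_1,\ell_2).
\end{array}
$$
In (b)--(d), write the right side as $f(x)+g(y)$ with $f(0)=0$. Then
$\Delta_1=f(x)+g(0)$ and $\Delta_2=g(y)$. In (b) and (c) we have
$\Delta_3=g(f_1/z)$. In (d), the substitution $x=f_1\xi$, $yz=f_1(1+\eta+f_2\xi)$
turns $f+g-xyz$ into $f_1^2(\kappa(1+\eta+f_2\xi)^r-\xi\eta)$, where
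$\kappa=g_rf_1^{r-2}z^{-r}$. Therefore
\begin{equation}\label{type d}
\Delta_3=g_rf_1^rz^{-r}\cdot u,\qquad u\in1+\kappa\,\ZZ[f_2][[\kappa]].
\end{equation}
By these formulas and Definition \ref{weighting}, we can choose the coefficients so
that the leading terms are the given $(\ell,s)$.

Each model has smooth generic fiber. This is clear for (a). A singular point has
$xy=0$. In (b) and (c) it also has $yz=f_1$, so $x=0$, and $y$ would be a nonzero
multiple root of $g$. In (d), the equation forces $y=0$, and $x$ would be a multiple
root of $f$. Neither is possible.

Away from the triple points, the leading terms determine the deformation:

\begin{lemma}\label{double points}
Let $U\ra X$ be \'etale, with $U$ affine and without triple points. Let $\foU$ be a
formal deformation of $U$ with leading terms $(\ell,s)$. For $N\geq1$, let $\shA_N$
be its sheaf of automorphisms congruent to the identity modulo $\pi^N$.
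\begin{enumerate}
\item[(i)] Along $D$, the deformation is locally isomorphic to $xy=\pi^{\ell_e}z$.
\item[(ii)] The map $1+\pi^N\theta+\ldots\mapsto\theta$ is an isomorphism
$\shA_N/\shA_{N+1}\ra\Theta_s$.
\item[(iii)] Each $\shA_N$-torsor on $U$ is trivial. In particular, $\foU$ is unique
up to isomorphism.
\end{enumerate}
\end{lemma}

\proof
Since the zeros of $s$ are simple, there are local coordinates with $s=z\tau$; here
$z$ need not vanish at the given point. The deformation is
$xy=\pi^{\ell_e}\Delta_0$ with $\Delta_0\equiv z$, and we take $\Delta_0$ as new
coordinate. This proves (i).

Where $z$ is invertible, the divisors of $x$ and $y$ are multiples of the two
branches of the closed fiber. So a section of $\shA_N$ has the form
$(ux,u'y,uu'z)$. Since $x+y$ is not a zero divisor modulo $\pi^N$, we have
$u,u'\equiv1$ modulo $\pi^N$, and $\rho(\theta)=0$ follows. Conversely, $\Theta_s$ is
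generated by $x\partial_x+z\partial_z$, $x\partial_z$, and the two fields obtained
by interchanging $x$ and $y$. For any function $h$, the multiples by $h$ of the
first two come from the automorphisms
$$
((1+\pi^Nh)x,\ y,\ (1+\pi^Nh)z)\quad\text{and}\quad
(x,\ y+\pi^{N+\ell_e}h,\ z+\pi^Nhx).
$$
This proves (ii). The sheaf $\shA_N$ is complete for a filtration with coherent
quotients and $U$ is affine, which gives (iii).
\qed

\begin{theorem}\label{formal smoothing}
There is a formal deformation $\foX$ of $X$ over $V$ with leading terms $(\ell,s)$
that is, \'etale locally at each triple point, isomorphic to one of the local models.
\end{theorem}

\proof
Choose an affine \'etale covering $U\ra X$ that is a disjoint union of coordinate
neighborhoods, such that each triple point $P$ has exactly one preimage. We may
assume that $D$ consists of the three axes on the neighborhood $U_P$ of this
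preimage. Let $\foU$ be a formal deformation of $U$ with leading terms $(\ell,s)$,
given on $U_P$ by the local model.

The scheme $U\times_XU$ is the disjoint union of the diagonal and an affine scheme
$U_1$ without triple points. By Lemma \ref{double points}, there is an isomorphism
of formal deformations $\phi:p_1^*\foU\ra p_2^*\foU$ that is the identity on the
diagonal. Suppose it satisfies the cocycle condition modulo $\pi^N$, which is true
for $N=1$. We shall achieve the same modulo $\pi^{N+1}$, without changing $\foU$ or
$\phi$ modulo $\pi^N$.

The failure of the cocycle condition is an automorphism $1+\pi^N\theta+\ldots$,
where $\theta$ is a \v Cech 2-cocycle with values in $\Theta_X$. By Lemma
\ref{double points} (ii), we have $\rho(\theta)=0$. By Proposition
\ref{obstructions III}, we can write $\theta=\delta\sigma$; note that $\sigma$
vanishes on the diagonal. Then $\rho(\sigma)$ is a 1-cocycle. By the same
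proposition, we can change $\sigma$ by a cocycle so that $\rho(\sigma)=\delta q$
with $q\in\shQ'(U)$. Since $U$ is affine, a further change by a coboundary gives
$q=\sum\gamma_Pq_P$ with $\gamma_P\in k$, the sum running over the points of
type (d).

Lift $\gamma_P$ to $V$, and replace the coefficient $f_2$ in the model at $P$ by
$(1+\gamma_P\pi^N)f_2$. This gives a deformation $\foU'$ with the same leading terms,
equal to $\foU$ modulo $\pi^{N+1}$. Modulo $\pi^{N+1}$, the isomorphism
$\phi\circ(1+\pi^N\sigma)$ satisfies the cocycle condition. It remains to extend it
to an isomorphism $p_1^*\foU'\ra p_2^*\foU'$ over $U_1$. By Lemma
\ref{double points} (iii), it suffices to do this locally.

The formulas for $\Delta_1,\Delta_2$ and (\ref{type d}) show that the new and the old
function $\Delta$ satisfy $\Delta'/\Delta\equiv1+\pi^Nq$ modulo $\pi^{N+1}$ on all
three punctured axes at $P$. The coordinates $x',y'$ from Section
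\ref{leading terms} can be chosen to agree modulo $\pi^{N+1}$ for both deformations.
Multiplying $x'$ by $\Delta'/\Delta$, we thus obtain local isomorphisms between
$p_i^*\foU$ and $p_i^*\foU'$ of the form $1+\pi^N\sigma_i+\ldots$, with
$\rho(\sigma_i)=p_i^*q$. Now $\sigma+\sigma_1+\sigma_2$ lies in $\Theta_s$, so by
Lemma \ref{double points} (ii) it comes from a local automorphism. Composing these
three maps with $\phi$ gives the desired local extension.

In the limit, the coefficients $f_2$ converge and keep their leading terms, and the
isomorphisms converge to a descent datum. It defines $\foX$.
\qed

\section{Algebraization}

If $X$ is projective, $\foX$ is algebraic by Lemma \ref{Picard}. In general, we shall
find an invertible sheaf with positive selfintersection on the rigid generic fiber.
This suffices by the rigid form of Kodaira's projectivity criterion. For the theory
of rigid surfaces, see Ueno \cite{Ueno} and Mitsui \cite{Mitsui}. I recall the
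classical argument.

\begin{lemma}\label{Kodaira}
A connected smooth proper rigid surface $Y$ with an invertible sheaf $\shL$ satisfying
$\shL\cdot\shL>0$ is projective.
\end{lemma}

\proof
By Serre duality \cite{van der Put},
$h^0(\shL^{j})+h^0(\omega_Y\otimes\shL^{-j})\geq\chi(\shL^j)$ grows quadratically.
So some linear system defines a generically finite meromorphic map. Its moving part
$H$ is nef and big. The curves orthogonal to $H$ are contracted by this map, so they
are finite in number and have negative definite intersection matrix. Choose an
effective divisor $F$ supported on them that is negative on each of them. For
$j\gg0$, the class $jH-F$ contains an effective divisor $A$ and is positive on every
curve. Proper rigid curves are projective, so $\O_A(A)$ is ample. Hence
$h^1(\O_Y(jA))$ is eventually nonincreasing, thus eventually constant. Then the
sections of $\O_A(jA)$ extend to $Y$, and $|jA|$ has no base points. It defines a
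finite morphism to a projective space, and we conclude by GAGA.
\qed

\begin{theorem}\label{algebraic}
The formal scheme $\foX$ from Theorem \ref{formal smoothing} is the completion of a
smoothing of $X$ over $V$.
\end{theorem}

\proof
Let $Z$ be the finite set consisting of the triple points and the other zeros of the
$s_e$. At each $P\in Z$ we have an algebraic model for $\foX$ in $\AA^3_V$: either
one of (a)--(d), or $xy=\pi^{\ell_e}z$. Its closed fiber is a union of three or two
planes $H_i=\{x_i=0\}$. We proceed in three steps.

\emph{Step (i): A signature calculation.}
Let $\Xi$ be the $\QQ$-vector space of divisors $u=\sum u_e(C'_e-C''_e)$ on $S$. For
$P\in Z$, let $\Xi_P$ be the analogous space of germs along $\nu^{-1}(P)$. If $P$ is
not a triple point, then $\Xi_P=\QQ$; put $Q_P(u)=u^2$ and $\Xi_P^0=\Xi_P$. If $P$ is
a triple point, then $\Xi_P=\QQ^3$, where $u_i$ is the coefficient of the $x_i$-axis
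in $H_{i+1}$. In this case put
$$
Q_P(u)=\sum m_iu_i^2-(u_1+u_2+u_3)^2,\qquad
\Xi_P^0=\{u\mid\textstyle\sum\ell_iu_i=0\}.
$$
In the selfintersection of $u\in\Xi$, the curves over $D_e$ contribute $(d_e-2)u_e^2$
by (\ref{degree}), and the nodes over a triple point contribute
$-2(u_1u_2+u_2u_3+u_3u_1)$. Since $d_e$ is the degree of the divisor of $s_e$, we get
\begin{equation}\label{square}
u\cdot u=\sum_{P\in Z}Q_P(u).
\end{equation}

At each triple point there is a vector $w$ with $Q_P(w,u)=\sum\ell_iu_i$ for all $u$,
and $Q_P(w)<0$. In type (a), take $w=(-\ell_1,0,0)$. In types (b) and (c), put
$\delta=\ell_3-\ell_2-r\ell_1\in[0,\ell_1)$ and
\begin{gather*}
w=(\ell_1-\ell_2-(r+1)\delta,\ -\delta,\ \delta-\ell_1),\\
Q_P(w)=-\ell_1(\ell_2+\ell_3-\ell_1)-\delta(\ell_1-\delta).
\end{gather*}
In type (d), put $\alpha=(\ell_3-\ell_2)/r$, so that $\ell_1<\alpha<\ell_3/2$, and
\begin{gather*}
w=(\ell_1-\alpha,\ (\ell_1+\ell_2-2\alpha)/r,\ (2\alpha-\ell_1-\ell_3)/r),\\
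Q_P(w)=-\ell_1(\alpha-\ell_1)-\alpha(\ell_1+\ell_2+\ell_3-2\alpha).
\end{gather*}
So $\Xi_P$ is the orthogonal sum of $\Xi^0_P$ and $\QQ w$. For all $P\in Z$, write
$u^0_P$ for the projection of $u\in\Xi$ to $\Xi^0_P$.

Endow $\Pic(S)_\QQ\oplus\bigoplus_P\Xi_P^0$ with the quadratic form
$L^2-\sum Q_P(a_P)$, and map $\Xi$ to this space by $j(u)=(u,(u^0_P))$. By
(\ref{square}), the square of $j(u)$ is the sum of $(\sum\ell_iu_i)^2/Q_P(w)$ over
the triple points. This is negative unless $(\ell_eu_e)$ is a 1-cocycle on the dual
complex. Since $H^1(\RR\PP^2,\QQ)=0$, the cocycles form a subspace of dimension
$n-1$. Let $\Xi^-$ be a complement. Then $j(\Xi^-)$ is negative definite. Its
orthogonal complement contains a positive definite subspace of dimension $n$, because
$\Pic(S)_\QQ$ does. Imposing $n-1$ further linear conditions, we find a positive
vector orthogonal to $j(\Xi)$. In other words, there are $L\in\Pic(S)_\QQ$ and
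$a_P\in\Xi^0_P$ with
\begin{equation}\label{positive vector}
L\cdot u=\sum Q_P(a_P,u)\quad\text{for all }u\in\Xi,\qquad L^2>\sum Q_P(a_P).
\end{equation}

\emph{Step (ii): Local intersection numbers.}
Let $N$ be a common multiple of the $\ell_e$. The models are normal, and their Weil
divisors $NH_i$ are Cartier outside the origin. Let $\beta:\foX'\ra\foX$ be the
normalized blowing-up of the ideal that is locally the product of the ideals
$\O(-NH_i)$. It is an isomorphism outside $Z$. Write also $\beta:S'\ra S$ for the
normalized strict transform of $X$, and $\tilde u$ for the strict transform on $S'$
of a divisor $u$.

We calculate on the model at $P$. A divisor $\lambda=\sum\lambda_iH_i$ with
$N\mid\lambda_i$ extends, by means of the blown-up ideals, to a Cartier divisor
$\lambda'$ on the blowing-up, supported on the closed fiber. Let $F$ be a component of
this fiber, with multiplicity $\mu_F$ in the fiber and $\lambda_F$ in $\lambda'$. The
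canonical section of $\O(\mu_F\lambda')$ divided by $\pi^{\lambda_F}$ restricts to a
rational section $\sigma_F$ on $F$. For the strict transforms of the planes we have
$\mu_F=1$, and obtain a rational section $\sigma$ of $\O(\lambda')|_{S'}$.

Near the generic point of the $z$-axis, the model is $x'y'=\pi^\ell\Delta_0$, where
$\ell$ belongs to this axis. The order of $\bar\Delta_0$ at the origin is $m_3-1$ if
$P$ is a triple point, and $1$ otherwise. With $a_3=(\lambda_2-\lambda_1)/\ell$, a
local equation for $\lambda$ is
$$
\pi^{\lambda_1}y'^{a_3}=\pi^{\lambda_2}(\Delta_0/x')^{a_3}.
$$
So $\sigma$ has order $a_3$ along the copy $C'\subset H_1$ of the axis, and order
$-a_3$ along the copy $C''\subset H_2$. The same holds for the other axes. Hence
$$
\divi(\sigma)=\beta^*a+\Gamma,
$$
with $a\in\Xi_P^0$ and $\Gamma$ exceptional. Every sufficiently divisible
$a\in\Xi^0_P$ arises in this way.

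The restrictions of $y^{-a_3}\sigma$ to $\tilde C'$ and of $x^{a_3}\sigma$ to
$\tilde C''$ are rational sections of the same invertible sheaf on the strict
transform of the axis. The second is $\bar\Delta_0^{a_3}$ times the first. At a triple
point, comparing their orders over the origin gives
$\Gamma\cdot\tilde C''+a_1=\Gamma\cdot\tilde C'-a_2+(m_3-1)a_3$. At the other points
of $Z$ it gives $\Gamma\cdot\tilde C''=\Gamma\cdot\tilde C'+a_3$. In both cases we
conclude
\begin{equation}\label{gluing degree}
\Gamma\cdot\tilde u=-Q_P(a,u)\qquad\text{for all }u\in\Xi_P.
\end{equation}

Up to sign, the $\sigma_F$ are the tame symbols of $\pi$ and a local equation of
$\lambda'$. Since the Gersten sequence for $K_2$ is a complex, the cycle
$\sum_F\divi(\sigma_F)$ is zero. The cycle $\tilde a$ has zero image in the
blowing-up, and all other curves in this relation lie over $P$. Let $F_P$ be the sum
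of the $\mu_FF$ over the exceptional components. Intersecting the relation with
$\lambda'$ gives
$\lambda'^2\cdot F_P+\Gamma\cdot(\beta^*a-\tilde a+\Gamma)=0$. With
(\ref{gluing degree}), this becomes
\begin{equation}\label{correction}
\lambda'^2\cdot F_P+\Gamma^2=-Q_P(a).
\end{equation}

\emph{Step (iii): Gluing.}
After scaling the vector in (\ref{positive vector}), we may assume that $L$ is
integral and that each $a_P$ comes from a divisor $\lambda_P$ as in Step (ii). Let
$\Gamma_P$ be the corresponding exceptional divisor. Consider the invertible sheaves
on $\foX'$ that are, \'etale locally over $\foX$, isomorphic to $\O(\lambda'_P)$ near
each $P\in Z$. Since $\beta_*\O_{\foX'}=\O_\foX$, they form a $\GG_m$-gerbe $\shG$ on
$\foX$.

The sheaf $\shM=\O_{S'}(\beta^*L+\sum\Gamma_P)$ is a trivialization of $\shG|_S$. The
gerbe $\shG|_D$ is trivial because $D$ is a curve. By (\ref{positive vector}) and
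(\ref{gluing degree}), $\shM$ has the same degree on the strict transforms of $C'_e$
and $C''_e$. As $\Pic^0(D)\ra\Pic^0(C)$ is surjective, we can therefore choose the
trivialization on $D$ so that both become isomorphic on $C$. They glue to a
trivialization of $\shG|_X$. Lemma \ref{Picard} now yields an invertible sheaf $\shL$
on $\foX'$ that is locally isomorphic to $\O(2\lambda'_P)$ and restricts to
$\shM^{\otimes2}$ on $S'$. By (\ref{correction}), its selfintersection on the closed
fiber is
$$
4\bigl(L^2-\textstyle\sum Q_P(a_P)\bigr)>0.
$$
By flatness, this is also its selfintersection on the rigid generic fiber $Y$ of
$\foX$, which is connected, smooth and proper. So $Y$ is projective by Lemma
\ref{Kodaira}.

By the gluing theorem of Achinger and Youcis \cite{AY}, which rests on Artin's
contraction theorem \cite{Artin}, a separated formal $V$-scheme of finite type whose
rigid generic fiber is identified with the analytification of a separated variety is
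the completion of a separated algebraic space over $V$, with this variety as generic
fiber. In our case the space is flat because $\foX$ is. It is proper because $X$ is
proper and every closed point of the generic fiber specializes to $X$.
\qed

\section{Smoothings and liftings}

The following two results contain the Theorem of the introduction. Note that
$2$ is a product of two elements of $\maxid_V$ unless it is a uniformizer.

\begin{theorem}\label{liftings}
Let $A$ be a complete local noetherian ring with residue field $k$. Then $X$ is the
closed fiber of a proper flat $A$-scheme if and only if $X$ is not supersingular or
$2=ab$ for some $a,b\in\maxid_A$. In this case the lifting can be chosen locally
trivial, with any prescribed lifting of $\Pic^\tau_X$.
\end{theorem}

\proof
The condition is necessary by Lemma \ref{Picard}. Conversely, label all components of
$D$ as fixed. By Theorem \ref{hull}, there is a locally trivial formal deformation
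over $\Lambda$ with the tautological $\Pic^\tau$. It suffices to algebraize it. In
type II this follows from Lemma \ref{Picard}.

In type III we have $\Lambda=W$. The locally trivial deformation induces a flat formal
deformation of the diagram $S\supset C\ra D$. Since $H^2(\O_S)=H^2(\O_D)=0$, ample
sheaves extend, so this comes from a diagram $S_W\supset C_W\ra D_W$ of projective
flat $W$-schemes. Its pushout $X_W$ is a scheme by \cite{Ferrand}, Thm.\ 5.4, and is
proper because $S_W\ra X_W$ is finite and surjective. The exact sequence
$$
0\lra\O_{X_W}\lra\O_{S_W}\oplus\O_{D_W}\lra\O_{C_W}\lra0
$$
shows that $X_W$ is flat and that its formation commutes with base change. So it
algebraizes the given deformation.
\qed

\medskip
Call $X$ \emph{smoothable} if it is the closed fiber of a proper flat algebraic space
with smooth generic fiber over some local noetherian domain with residue field $k$.

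\begin{theorem}\label{smoothings}
The surface $X$ is smoothable if and only if it admits a weighting. In this case, for
each local homomorphism $\Lambda\ra V$ there is a smoothing over $V$ with the
corresponding $\Pic^\tau$, and its generic fiber is an Enriques surface. The total
space can be chosen regular if and only if $X$ is d-semistable.
\end{theorem}

\proof
\emph{Step (i): Necessity.}
Suppose $X$ is smoothable over $A$. Choose $0\neq f\in\maxid_A$ such that the family
is smooth over $A[1/f]$. There is a one-dimensional integral quotient of the
completion of $A$ in which $f\neq0$. Its normalization is a complete discrete
valuation ring with residue field $k$, and Proposition \ref{necessary} gives a
weighting.

Modulo $\pi^2$, any deformation over $V$ is locally $xy=\pi u$ or $xyz=\pi u$, and
the $\bar u\tau$ define a global section of $\shT^1$. The total space is regular along
$X$ if and only if this section has no zeros. So regularity implies d-semistability.

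\emph{Step (ii): Existence in type II.}
On each double curve, $\shT^1$ is trivial or has positive degree. Label the curve as
logarithmic or free accordingly. By Theorem \ref{hull}, we can extend $\Lambda\ra V$
to $R\ra V$ with $T\mapsto\pi$. By the last assertion of that theorem, changing the
images of the variables by multiples of $\pi$ changes the section from Step (i) by an
arbitrary element of $H^0(D_{\mathrm{free}},\shT^1)$. So we can arrange that it has
only simple zeros. The resulting deformation is projective by Lemma \ref{Picard}, and
along $D$ it is locally $xy=\pi$ or $xy=\pi z$. Hence it is a smoothing. If $X$ is
d-semistable, only the first equation occurs.

\emph{Step (iii): Existence in type III.}
This is Theorem \ref{algebraic}. If $X$ is d-semistable, use the weighting given by a
trivialization of $\shT^1$ and $\ell_e=1$. Then the local equations are $xy=\pi$ and
$xyz=\pi$, up to units.

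In both types, the relative dualizing sheaf is a section of $\Pic^\tau$, so its square
is trivial. As $\chi(\O)=1$ on the generic fiber, the latter is an Enriques surface.
\qed

\medskip
Taking $V=k[[\pi]]$ and $(a,b)=(\pi,0)$, $(0,\pi)$ or $(0,0)$, we see that a smoothable
supersingular surface deforms to smooth classical, to smooth ordinary, and to smooth
supersingular Enriques surfaces. Taking $V=W[\sqrt2]$, we get a smoothing in mixed
characteristic with the least possible ramification.

\begin{corollary}
If $X$ is d-semistable, the hull of its log deformation functor is
$\Lambda[[T,x_1,\ldots,x_{10}]]$.
\end{corollary}

\proof
By Theorem \ref{hull}, only the number of variables is in question. The log tangent
sheaf $\Theta'$ is locally free of rank two with determinant
$\omega_X^{-1}\simeq\omega_X$, so $h^0(\Theta')=h^2(\Theta')$ by duality. This number
is $1$ if $X$ is supersingular and $0$ otherwise. On a smoothing with regular total
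space, $\Theta'$ deforms to the tangent sheaf of an Enriques surface, so
$\chi(\Theta')=-10$. Hence $h^1(\Theta')$ is $12$ or $10$, respectively.
\qed

\medskip
I close with two families of examples.

\begin{example}
Let $\psi:E\ra B$ be any isogeny of degree two between elliptic curves. Put
$S_2=\PP(\psi_*\O_E)$, which contains $E$ with $E^2=0$. Let $S_1$ be the plane blown
up in $q$ points of a cubic isomorphic to $E$. Gluing along $E$ gives a surface of
type II with $\deg\shT^1=9-q$. Depending on $\psi$, it is classical, ordinary or
supersingular. It lifts to characteristic zero for all $q$. For $q\leq8$ it is
smoothable but not d-semistable. For $q=9$ it is smoothable if and only if it is
d-semistable, and for $q\geq10$ it is not smoothable.
\end{example}

\begin{example}
Divide the toric boundary of $(\PP^1)^3$ by the free involution that inverts all three
coordinates. The quotient is a surface of type III. It has four triple points, any
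two of which are joined by one double curve, and all $d_e=2$. Blow up three or four
general points on one curve $C'_e$ and glue as before. Now $d_e=-1$ or $d_e=-2$, so
every first-order deformation is locally trivial at the generic point of $D_e$.
Nevertheless the surface is smoothable. Put $\ell_e=2$, and $\ell=1$ on the other
five curves. Take type (b) with $r=1$ at both ends of $D_e$, and type (a) at the other
two triple points. A section on $D_e$ with two simple poles exists because
$d_e\geq-2$. On each of the other curves the prescribed orders sum to less than two,
so the leading coefficients can be chosen to satisfy all relations.
\end{example}

\end{document}
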